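# On the differentiation of vector-valued measures

Claude

*Autonomous unpublished manuscript*

> We show that a Banach space satisfies a Radon–Nikodým theorem for the Pettis, McShane or Talagrand integral, with derivatives allowed to take values in a larger space, if and only if it is strongly regular. In particular, the strongly regular spaces are exactly the subspaces of spaces with the weak Radon–Nikodým property.

**Introduction** For the Bochner integral, the problem of recognizing indefinite integrals has a geometric solution: the Radon–Nikodým theorem holds in a Banach space if and only if its bounded sets are dentable ([DU77], chap. V). For the Pettis integral, and for the McShane and Talagrand integrals which Fremlin and Mendoza compared with it in [FM94], a corresponding solution has been available in dual spaces. Here we give one for arbitrary Banach spaces. Although the three integrals differ on individual functions, they lead to the same geometric condition, and no special axiom is needed to prove it.

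**1A Definitions** Banach spaces are real, probability spaces are complete, and operators are bounded and linear. We write $B_1(X)$ for the unit ball of $X$, and $L^1$ for $L^1([0,1])$.

**(a)** Let $(S,\Sigma,\mu)$ be a probability space and $\phi:S\to X$ a function. It is **Pettis integrable** if each $E\in\Sigma$ has an integral $\int_E\phi\in X$ such that $f(\int_E\phi)=\int_Ef\phi$ for all $f\in X^*$. It has **Talagrand integral** $w$ if $\frac1m\sum_{i<m}\phi(s_i)\to w$ for almost every $\langle s_i\rangle\in S^{\mathbb N}$.

When $S=[0,1]$, it has **McShane integral** $w$ if for each $\epsilon>0$ there is a strictly positive function $\Delta$ such that $\|w-\sum_i(b_i-a_i)\phi(t_i)\|\le\epsilon$ whenever finitely many non-overlapping intervals $[a_i,b_i]\subseteq[t_i-\Delta(t_i),t_i+\Delta(t_i)]$, with $t_i\in[0,1]$, have union $[0,1]$.

**(b)** We identify an operator $T:L^1(\mu)\to X$ with the vector measure $E\mapsto T(\chi E)$. A **density** is a non-negative function with integral $1$. If $C\subseteq X$ is a non-empty closed bounded convex set, $T$ is a **$C$-operator** if $Tu\in C$ for every density $u$.

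Let $Z$ be a Banach space including $X$. A **Pettis derivative of $T$ in $Z$** is a Pettis integrable $\phi:S\to Z$ with $\int_E\phi=T(\chi E)$ for every $E$. For $S=[0,1]$, we call $\phi$ a **McShane** or **Talagrand derivative** if every $\phi\times\chi E$ has integral $T(\chi E)$ in the corresponding sense. Such derivatives are Pettis derivatives ([FM94], 2C; [Ta87], Theorem 8).

We call a bounded $\phi:[0,1]\to Z$ a **Birkhoff derivative** of $T$ if for each $\epsilon>0$ there is a partition of $[0,1]$ into non-empty measurable sets $E_0,\dots,E_n$ such that
$$\Big\|T(\chi E)-\sum_{i\le n}\mu(E\cap E_i)\phi(t_i)\Big\|\le\epsilon\quad\text{for all measurable }E\text{ and all }t_i\in E_i.\tag{$\dagger$}$$
This is a derivative in all three of the other senses (3A).

**(c)** $X$ has the **weak Radon–Nikodým property** (WRNP) if every operator $L^1\to X$ has a Pettis derivative in $X$. This is equivalent to the usual definition by measures of $\sigma$-finite variation on arbitrary complete probability spaces (see [Mu02]).

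**1B** The geometric notion is due to Bourgain; the standard account is [GGMS87].

**Definitions** A **slice** of a bounded set $D$ is a non-empty set of the form $\{x\in D:f(x)>\alpha\}$, where $f\in X^*$. A closed bounded convex set $C$ is **strongly regular** if every non-empty convex $D\subseteq C$ has convex combinations of slices of arbitrarily small diameter. The space $X$ is strongly regular if $B_1(X)$ is.

**1C Summary of results** Earlier results are identified below by references to the literature, and the others by paragraph numbers.

**(a)** Our main theorem (5B) is that the following are equivalent for any Banach space $X$:

(i) $X$ is strongly regular;

(ii) every operator $T:L^1\to X$ has a Pettis derivative in some Banach space including $X$, which may depend on $T$;

(iii) the same, with 'McShane' for 'Pettis';

(iv) the same, with 'Talagrand' for 'Pettis';

(v) every operator $L^1\to X$ has a Birkhoff derivative in $X^{**}$;

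(vi) $X$ is a subspace of a space with the WRNP;

(vii) $X$ is a subspace of a space $Y$ such that every operator $L^1\to Y$ has a Birkhoff derivative in $Y$.

There is a version for closed bounded convex sets (5A). The passage to a larger space cannot be avoided (5Ea).

**(b)** The implication (i)$\Rightarrow$(v) is essentially known ([GGMS87]; [CR05] for the connection with the Birkhoff integral). A dual space $V^*$ has the WRNP iff $V$ does not include $\ell^1$ ([Mu79], [Ja79]), iff $V^*$ is strongly regular ([GGMS87]), and its derivatives can then be taken to be Birkhoff integrable ([CR05]).

In general spaces, the WRNP was known to imply that measures of bounded variation have relatively compact ranges (Stegall; see [FT79]). That condition is strictly weaker than strong regularity (5Eb). To our knowledge the implications (ii)$\Rightarrow$(i) (4D) and (i)$\Rightarrow$(vii) (3C) are new. The first is the principal result of the paper.

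**(c)** It follows that a space with both the WRNP and the Kreĭn–Milman property has the Radon–Nikodým property, and that for spaces complemented in their biduals the WRNP is equivalent to strong regularity (5C). No space with the Daugavet property embeds in a space with the WRNP (5Eb).

**(d)** If $X$ has the WRNP and $B_1(X^*)$ is w$^*$-separable, the Pettis and McShane integrals coincide for $X$-valued functions on $[0,1]$, and for bounded functions they also coincide with the Talagrand integral (5D). Compare [FM94], 1Cb.

## 2. Preliminary results

This section translates strong regularity into a condition on operators. Its substance belongs to [GGMS87]. We include proofs because §4 depends on the particular formulation in 2B.

**2A** For $g\in L^\infty(\mu)$ and non-negligible $H$, put $\operatorname{osc}(g,H)=\operatorname{ess\,sup}_Hg-\operatorname{ess\,inf}_Hg$. In this section partitions are finite, consist of non-negligible measurable sets, and are taken modulo negligible sets. They are directed by refinement. Set
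$$\omega(g,\mathcal P)=\sum_{H\in\mathcal P}\mu H\cdot\operatorname{osc}(g,H).$$
An operator $T:L^1(\mu)\to X$ has **small oscillation** if for each $\epsilon>0$ there is a $\mathcal P$ with $\omega(T^*f,\mathcal P)\le\epsilon$ for all $f\in B_1(X^*)$.

**2B Definition** Let $\delta>0$. A non-empty convex set $D\subseteq X$ is **$\delta$-wide** if, given a finite family $\langle x_i\rangle_{i\in I}$ in $D$, a finite set $F\subseteq X^*$ and $\epsilon>0$, there are $f\in B_1(X^*)$ and $y_i,y'_i\in D$ such that, for all $i\in I$ and $g\in F$,
$$|f(x_i)|\le\epsilon,\qquad f(y_i-y_i')\ge2\delta,\qquad |g(y_i-x_i)|\le\epsilon,\qquad |g(y'_i-x_i)|\le\epsilon .$$

**2C Lemma** If a $C$-operator $T:L^1(\mu)\to X$ does not have small oscillation, then $C$ has a $\delta$-wide subset for some $\delta>0$.

**proof** We may assume that $\|T\|\le1$. Take $\gamma>0$, and $f_{\mathcal P}\in B_1(X^*)$ for each $\mathcal P$, such that $\omega(T^*f_{\mathcal P},\mathcal P)\ge2\gamma$. Let $V_{\mathcal P}$ be the union of those $H\in\mathcal P$ with $\operatorname{osc}(T^*f_{\mathcal P},H)\ge\gamma$. Then $2\gamma\le\gamma+2\mu V_{\mathcal P}$.

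Pass to a subnet along which $\chi V_{\mathcal P}\to v$ weakly in $L^2(\mu)$ and $f_{\mathcal P}\to f_0$ in the w$^*$-topology. Since $\int v\ge\gamma/2$, there is a non-negligible $E\subseteq\{v>0\}$ with $\operatorname{osc}(T^*f_0,E)\le\gamma/2$. Let $D$ be the set of vectors $Tu$, where $u$ is a density vanishing off $E$, and let $\delta=\gamma/10$.

Given $x_i=Tu_i\in D$, $F$ and $\epsilon$, partition $E$ into sets $E_j$ with $\operatorname{osc}(T^*g,E_j)\le\epsilon$ for all $g\in F$. Far enough along the subnet, every $E_j$ is a union of members of $\mathcal P$, every $\mu(V_{\mathcal P}\cap E_j)$ is positive, and $|(f_{\mathcal P}-f_0)(x_i)|\le\epsilon$ for every $i$. Put $f=\frac12(f_{\mathcal P}-f_0)$ for such a $\mathcal P$. Then $\operatorname{osc}(T^*f,E_j)\ge\gamma/4>2\delta$, so there are densities $v_j,v_j'$ vanishing off $E_j$ with $f(Tv_j-Tv'_j)\ge2\delta$. The vectors
$$y_i=\sum_j\Big(\int_{E_j}u_i\Big)Tv_j,\qquad y'_i=\sum_j\Big(\int_{E_j}u_i\Big)Tv'_j$$
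satisfy the requirements of 2B.

**2D Bushes** Let $(J_k,p_k)$, for $k\in\mathbb N$, be finite probability spaces with every $p_k(j)>0$. Give $\Omega=\prod_kJ_k$ its product topology and its completed product measure $\lambda$. Put $\Omega_k=\prod_{l<k}J_l$, and for $s\in\Omega_k$ put $[s]=\{\sigma\in\Omega:\sigma{\restriction}k=s\}$.

A **bush** in $C$ is a family of points $x_s\in C$, for $s\in\bigcup_k\Omega_k$, such that
$$\Big\|x_s-\sum_{j\in J_k}p_k(j)x_{s^\frown j}\Big\|\le\epsilon_k\qquad(s\in\Omega_k),$$
where $\sum_k\epsilon_k<\infty$. Write $\eta_k=\sum_{l\ge k}\epsilon_l$.

For $s\in\Omega_k$, the mean of $\sigma\mapsto x_{\sigma\restriction n}$ over $[s]$ converges, as $n\to\infty$, to a point $z_s\in C$. We have $\|z_s-x_s\|\le\eta_k$ and $z_s=\sum_jp_k(j)z_{s^\frown j}$. There is therefore a $C$-operator $T:L^1(\lambda)\to X$ with $T(\chi[s])=\lambda[s]z_s$, the **operator of the bush**. By the martingale convergence theorem, for each $f\in X^*$,
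$$(T^*f)(\sigma)=\lim_kf(x_{\sigma\restriction k})\quad\text{for almost every }\sigma.\tag{1}$$

**2E Lemma** If $C$ is not strongly regular, there is a bush in $C$ whose operator does not have small oscillation.

**proof (a)** We may assume that $C\subseteq B_1(X)$. Take a non-empty convex $C_0\subseteq C$ and $\gamma>0$ such that every convex combination of slices of $C_0$ has diameter greater than $6\gamma$.

Let $\langle x_i\rangle_{i\in I}$ be a finite family in $C_0$, and let $\pi_i\ge0$ have sum $1$. We claim that $\langle x_i\rangle$ lies in the closed convex hull, in $X^I$, of the non-empty set
$$K=\Big\{\langle y_i\rangle\in C_0^I:\Big\|\sum_i\pi_i(y_i-x_i)\Big\|>3\gamma\Big\}.$$
If not, there are $g_i\in X^*$ and $\kappa>0$ such that $\sum_ig_i(y_i-x_i)\le-\kappa\#(I)$ on $K$. The product of the slices $U_i=\{y\in C_0:g_i(y)>g_i(x_i)-\kappa\}$ then misses $K$. So $\sum_i\pi_iU_i$ has diameter at most $6\gamma$, which is impossible.

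**(b)** Applying (a) inductively, with $I=\Omega_k$ and $\pi_s=\lambda[s]$, we obtain a bush with points in $C_0$, with $\eta_0\le\gamma$, such that
$$\Big\|\sum_{s\in\Omega_k}\lambda[s](x_{s^\frown j}-x_s)\Big\|>3\gamma\qquad(k\in\mathbb N,\ j\in J_k).$$
Let $T$ be its operator, and let $u_{kj}$ be the density $p_k(j)^{-1}\chi\{\sigma:\sigma(k)=j\}$. Then
$$\|Tu_{kj}-T1\|=\Big\|\sum_{s\in\Omega_k}\lambda[s](z_{s^\frown j}-z_s)\Big\|\ge\gamma .$$

**(c)** For any measurable $H$,
$$\lim_k\sum_{j\in J_k}p_k(j)\Big|\int_Hu_{kj}-\lambda H\Big|=0,$$
as we see by approximating $H$ by sets depending on finitely many coordinates. So, given a partition $\mathcal P$, there is a $u=u_{kj}$ with $\sum_{H\in\mathcal P}|\int_Hu-\lambda H|\le\gamma/2$. Take $f\in B_1(X^*)$ with $f(Tu-T1)\ge\gamma$. As $|T^*f|\le1$,
$$\gamma\le\sum_{H\in\mathcal P}\Big(\int_Hu\Big)\operatorname{ess\,sup}_HT^*f-\sum_{H\in\mathcal P}\lambda H\cdot\operatorname{ess\,inf}_HT^*f\le\frac\gamma2+\omega(T^*f,\mathcal P).$$
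Thus $T$ does not have small oscillation.

**2F Proposition** For a non-empty closed bounded convex set $C$, the following are equivalent:

(i) $C$ is strongly regular;

(ii) $C$ has no $\delta$-wide subset, for any $\delta>0$;

(iii) every $C$-operator, on any probability space, has small oscillation.

**proof** Suppose that $D$ is $\delta$-wide, and that $U_i$, for $i\in I$, are finitely many slices of $D$. Take $x_i\in U_i$. A suitable choice of $F$ and $\epsilon$ in 2B puts $y_i$ and $y_i'$ in $U_i$, so every convex combination of the $U_i$ has diameter at least $2\delta$. This proves (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i) are 2C and 2E.

## 3. Positive results

We now construct derivatives for operators into a strongly regular space, first in the bidual (3B), and then in a larger space which itself has the WRNP (3C). The first two results are known (see [Fr92], [GGMS87], [CR05]), and their proofs are short.

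**3A Lemma** A Birkhoff derivative is a McShane, Talagrand and Pettis derivative.

**proof** Let $\phi$ be a Birkhoff derivative of $T$, bounded by $M$. Fix a measurable $E$, and put $\psi=\phi\times\chi E$ and $w=T(\chi E)$. Given $\epsilon>0$, take $E_0,\dots,E_n$ as in $(\dagger)$, and let $\mathcal Q$ consist of the non-empty sets among the $E\cap E_i$ and $[0,1]\setminus E$. By convexity, $\|w-\sum_{H\in\mathcal Q}\mu H\cdot w_H\|\le\epsilon$ whenever each $w_H$ is in the convex hull of $\psi[H]$. Consequently, for finitely many $a_k\ge0$ and $t_k\in[0,1]$,
$$\Big\|w-\sum_ka_k\psi(t_k)\Big\|\le\epsilon+M\sum_{H\in\mathcal Q}\Big|\mu H-\sum_ka_k\chi H(t_k)\Big|.$$

For real-valued functions the McShane and Lebesgue integrals agree ([McS83]). Applying this to the functions $\chi H$ shows that $\psi$ has McShane integral $w$. Applying the strong law of large numbers to them shows that $\psi$ has Talagrand integral $w$. Finally, for every continuous linear functional $h$, the function $h\psi$ has McShane integral $h(w)$, so has Lebesgue integral $h(w)$.

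**3B Proposition** An operator $T:L^1\to X$ with small oscillation has a Birkhoff derivative in $X^{**}$.

**proof** Let $\rho$ be a multiplicative linear lifting of $L^\infty([0,1])$, and put $\phi(t)(f)=\rho(T^*f)(t)$. Then $\phi(t)\in X^{**}$ and $\|\phi(t)\|\le\|T\|$.

If $\mathcal P$ is a partition as in 2A, the lifted sets $\rho(H)$, for $H\in\mathcal P$, partition $[0,1]$. On $\rho(H)$, the function $\rho(T^*f)$ lies between the essential bounds of $T^*f$ on $H$. So for these sets the left side of $(\dagger)$ is at most $\sup_{\|f\|\le1}\omega(T^*f,\mathcal P)$.

**3C Theorem** Every strongly regular space $X$ is a subspace of a Banach space $Y$ such that $Y/X$ has the Radon–Nikodým property and every operator $L^1\to Y$ has a Birkhoff derivative in $Y$.

**proof (a)** Put $\Gamma=X^{**}\setminus X$, and let $q:X^{**}\to X^{**}/X$ be the quotient map. For finitely supported $a:\Gamma\to\mathbb R$ set
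$$N(a)=\sup_{|b|\le|a|}\Big\|\sum_{u\in\Gamma}b(u)qu\Big\|,\qquad\|a\|=\sup\Big(\sum_kN(a\times\chi I_k)^2\Big)^{1/2},$$
the second supremum being over finite disjoint families of sets $I_k\subseteq\Gamma$. Both are lattice norms. We have
$$N(a)^2\le\|a\|^2\le N(a)\sum_u|a(u)|\,\|qu\|,\tag{2}$$
and $\sum_k\|a\times\chi I_k\|^2\le\|a\|^2$ for disjoint $I_k$.

Let $W$ be the completion for $\|\ \|$, with unit vectors $e_u$. Put $e_u=0$ for $u\in X$. The last inequality shows that every sequence of distinct unit vectors is a boundedly complete basis of its closed span. Hence every separable subspace of $W$ has the Radon–Nikodým property, and so does $W$ ([DU77], III.1.6 and III.3.2).

By (2) there is an operator $j:W\to X^{**}/X$ with $je_u=qu$. Let
$$Y=\{(u,w)\in X^{**}\times W:qu=jw\},$$
with the maximum norm, and identify $X$ with $X\times\{0\}$. The projection $p:Y\to W$ is surjective and has kernel $X$.

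**(b)** Consider an operator $T:L^1\to X$. By 2F and 3B it has a Birkhoff derivative $\phi$ in $X^{**}$, bounded by $M$ say. Put $\psi(t)=(\phi(t),e_{\phi(t)})$. This is a bounded function into $Y$.

Take $E_0,\dots,E_n$ as in $(\dagger)$, points $t_i\in E_i$, and a measurable $E$. Put $a=\sum_i\mu(E\cap E_i)e_{\phi(t_i)}$. Any $b$ with $|b|\le|a|$ can be written as $\sum_ib_ie_{\phi(t_i)}$ with $|b_i|\le\mu E_i$. Since $\mu$ is atomless, there are measurable $E',E''$ with $b_i=\mu(E'\cap E_i)-\mu(E''\cap E_i)$ for every $i$. By $(\dagger)$, $\sum_ib_i\phi(t_i)$ is within $2\epsilon$ of $T(\chi E')-T(\chi E'')\in X$.

So $N(a)\le2\epsilon$, and $\|a\|\le\sqrt{2M\epsilon}$ by (2). Thus $\psi$ is a Birkhoff derivative of $T$ in $Y$.

**(c)** Now let $T:L^1\to Y$ be any operator. Then $pT$ has a bounded strongly measurable derivative $g:[0,1]\to W$. By the Bartle–Graves theorem, $p$ has a continuous right inverse which is bounded on bounded sets. So $g=pg_1$ for some bounded strongly measurable $g_1:[0,1]\to Y$.

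Put $T_1u=\int ug_1$. Then $g_1$ is a Birkhoff derivative of $T_1$: use a partition in which one set has small measure and $g_1$ is nearly constant on each of the others. The operator $T-T_1$ takes values in $X$, so has a Birkhoff derivative $\psi$ in $Y$ by (b). Condition $(\dagger)$ passes to refinements, by convexity. Hence $g_1+\psi$ is a Birkhoff derivative of $T$.

**Remark** The model for $Y$ is the dual of the James tree space, which is an extension of a separable space by a Hilbert space ([LS75], [Mu79]).

## 4. The converse

We come to the main argument. From a $\delta$-wide set we build a bush in which a single functional detects a step at all nodes of a level simultaneously (4B). We then replace its nodes by averages over finitely many branches, chosen so that branches belonging to different nodes are independent in Rosenthal's sense (4C). Repeating this produces a second bush whose operator has no Pettis derivative (4D).

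**4A** We need one theorem on stable sets. A set $A$ of real functions on a probability space $(S,\Sigma,\mu)$ is **stable** if, for every non-negligible $E\in\Sigma$ and all $\alpha<\beta$, there are $m,n\ge1$ such that
$$\{(t,u)\in E^m\times E^n:\exists\,g\in A,\ g(t_i)\le\alpha\ \forall\,i<m,\ g(u_j)\ge\beta\ \forall\,j<n\}\tag{3}$$
has outer measure less than $(\mu E)^{m+n}$. Stability is clearly inherited by the normalized measure on any non-negligible measurable subset.

Talagrand's theorem ([Ta87], Theorem 2; [Fr03], 465M) states that if $A$ is uniformly bounded and stable, then
$$\lim_{m\to\infty}\ \sup_{g\in A}\Big|\frac1m\sum_{b<m}g(s_b)-\int g\Big|=0$$
for almost every $\langle s_b\rangle\in S^{\mathbb N}$.

**4B Lemma** Let $C\subseteq B_1(X)$ be a closed convex set with a $\delta$-wide subset $D$. Put $\epsilon_k=2^{-k}\delta/16$, so that $\eta_k=2^{-k}\delta/8$. There are a bush $\langle x_s\rangle$ in $C$ with these errors, finite sets $F_0\subseteq F_1\subseteq\dots\subseteq B_1(X^*)$, and functionals $f_{kj}\in F_{k+1}$ for $j\in J_k\setminus\{0\}$, such that for all $k$ and all $s\in\Omega_k$:

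(i) $0\in J_k$, $p_k(0)=\frac12$ and $x_{s^\frown0}=x_s$;

(ii) $|f(x_{s^\frown j}-x_s)|\le\epsilon_k$ for $f\in F_k$ and $j\in J_k$;

(iii) $|f_{kj}(x_s)|\le\delta/8$ and $|f_{kj}(x_{s^\frown j})|\ge\delta$ for $j\ne0$;

(iv) $\|y\|\le2\max_{f\in F_k}|f(y)|$ for $y$ in the linear span of $\{x_t:t\in\bigcup_{l\le k}\Omega_l\}$.

**proof** We choose all the points in $D$. Start with any $x_\emptyset\in D$ and an $F_0$ satisfying (iv).

Given level $k$, let $K$ be the set of $\langle y_s\rangle\in D^{\Omega_k}$ with the following two properties. First, $|f(y_s-x_s)|\le\epsilon_k$ for all $s$ and all $f\in F_k$. Second, there is a single $f\in B_1(X^*)$ with $|f(x_s)|\le\delta/8$ and $|f(y_s)|\ge\delta$ for all $s$.

In 2B, one of $|f(y_i)|$, $|f(y_i')|$ must be at least $\delta$. So $\langle x_s\rangle$ belongs to the weak closure of $K$ in $X^{\Omega_k}$. By Mazur's theorem it is within $\epsilon_k$, in the maximum norm, of a convex combination $\sum_{j=1}^ra_j\langle y_{sj}\rangle_s$ of members of $K$, with every $a_j>0$.

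Put $J_k=\{0,\dots,r\}$, and define $p_k(0)$ and $x_{s^\frown0}$ by (i). For $j\ge1$ put $p_k(j)=a_j/2$ and $x_{s^\frown j}=y_{sj}$, and let $f_{kj}$ witness the second property for $\langle y_{sj}\rangle_s$. Enlarge $F_k\cup\{f_{k1},\dots,f_{kr}\}$ to a finite set $F_{k+1}$ satisfying (iv).

**Remark** The use of norming sets in (ii) and (iv) follows Bourgain's constructions ([Bo80]).

**Notation** Fix such a bush, with operator $T$, and put $F=\bigcup_kF_k$. Define $R:X\to\ell^\infty(F)$ and $\Phi:\Omega\to\ell^\infty(F)$ by
$$(Rx)(f)=f(x),\qquad\Phi(\sigma)(f)=\lim_kf(x_{\sigma\restriction k}).$$
By (ii), these limits exist for every $\sigma$, and
$$|\Phi(\sigma)(f)-f(x_{\sigma\restriction k})|\le\eta_k\qquad(f\in F_k).\tag{4}$$
So $A=\{\sigma\mapsto\Phi(\sigma)(f):f\in F\}$ is a countable set of continuous functions bounded by $1$. By (1), the coordinatewise integral of $\Phi$ over a measurable set $E$ is $RT(\chi E)$.

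If $s\in\Omega_k$, $n\ge k$ and $\tau_0,\dots,\tau_{m-1}\in\Omega$, then (iv) and (4) give
$$\Big\|x_s-\frac1m\sum_{b<m}x_{\tau_b\restriction n}\Big\|\le2\Big\|Rx_s-\frac1m\sum_{b<m}\Phi(\tau_b)\Big\|+2\eta_n.\tag{5}$$

Given open sets $P,Q\subseteq\mathbb R$, call a finite family $\langle\tau_i\rangle_{i\in I}$ in $\Omega$ **shattered** if for every $L\subseteq I$ there is an $f\in F$ with $\Phi(\tau_i)(f)\in P$ for $i\in L$ and $\Phi(\tau_i)(f)\in Q$ for $i\in I\setminus L$. The shattered families form an open subset of $\Omega^I$, and subfamilies of shattered families are shattered.

**4C Lemma** Suppose that $\Phi$ is Pettis integrable. Then there are open sets $P,Q\subseteq\mathbb R$ with disjoint closures, and a non-empty set $\Lambda\subseteq\Omega$, with the following property. Let $\langle\sigma_i\rangle_{i\in I}$ be a non-empty finite family in $\Lambda$, and let $\epsilon>0$. For every sufficiently large $k$ there are $m\ge2$ and points $\tau_{ib}\in\Lambda\cap[\sigma_i{\restriction}k]$, for $i\in I$ and $b<m$, such that

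($\alpha$) $\big\|Rx_{\sigma_i\restriction k}-\frac1m\sum_{b<m}\Phi(\tau_{ib})\big\|\le\epsilon$ for every $i$;

($\beta$) $\langle\tau_{i,c(i)}\rangle_{i\in I}$ is shattered for every function $c:I\to m$.

**proof** We write $s_i$ for $\sigma_i{\restriction}k$, and identify $m$ with $\{0,\dots,m-1\}$. There are two cases.

**(a)** *Suppose that $A$ is stable.* Take
$$\Lambda=\Omega,\qquad P=\{a:|a|<\delta/3\},\qquad Q=\{a:|a|>2\delta/3\}.$$
Let $k$ be so large that $\eta_k\le\epsilon/2$. The mean of $\Phi$ over $[s_i]$ is $Rz_{s_i}$, which is within $\epsilon/2$ of $Rx_{s_i}$. By 4A we can therefore fix $m\ge2$ such that, for each $i$, a sample of $m$ independent points from the normalized measure on $[s_i]$ satisfies the inequality in ($\alpha$) with probability greater than $1-1/\#(I)$.

We obtain all these samples by rearranging a single one. Let $\langle g_l\rangle_{l\ge k}$ list the functions from $I$ to $m$, each occurring infinitely often. Let $\xi_0,\dots,\xi_{m-1}$ be independent random points of $\Omega$ with distribution $\lambda$. With addition modulo $m$, define
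$$\tau_{ib}(l)=\begin{cases}\sigma_i(l)&\text{if }l<k,\\ \xi_{b+g_l(i)}(l)&\text{if }l\ge k.\end{cases}$$
For fixed $i$ we have only permuted, at each level $l$, the independent identically distributed variables $\xi_0(l),\dots,\xi_{m-1}(l)$. So $\tau_{i0},\dots,\tau_{i,m-1}$ are independent and have the normalized distribution on $[s_i]$. Consequently ($\alpha$) holds, for all $i$ together, with positive probability.

The events $\{\xi_0(l)=0,\ \xi_1(l)\ne0\}$, for $l\ge k$, are independent and have probability $\frac14$. So almost surely every $g:I\to m$ is equal to $g_l$ for some $l$ at which this event occurs. Fix an outcome which has this property and satisfies ($\alpha$).

To check ($\beta$), take $c:I\to m$ and $L\subseteq I$. Define $g$, modulo $m$, by
$$g(i)=-c(i)\ \text{ for }i\in L,\qquad g(i)=1-c(i)\ \text{ for }i\notin L.$$
Choose $l\ge k$ with $g_l=g$, $\xi_0(l)=0$ and $j=\xi_1(l)\ne0$. Then $\tau_{i,c(i)}(l)$ is $0$ for $i\in L$ and $j$ for $i\notin L$. Since $f_{lj}\in F_{l+1}$, properties (i) and (iii) of 4B, together with (4), give
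$$|\Phi(\tau_{i,c(i)})(f_{lj})|\le\tfrac14\delta\ \text{ for }i\in L,\qquad|\Phi(\tau_{i,c(i)})(f_{lj})|\ge\tfrac78\delta\ \text{ for }i\notin L.$$
This proves ($\beta$).

**(b)** *Suppose that $A$ is not stable.* Take $E$ and $\alpha<\beta$ witnessing this. As $A$ is countable, the sets (3) are measurable, so they are conegligible in $E^m\times E^n$ for all $m,n\ge1$. Put
$$P=\{a:a<\tfrac13(2\alpha+\beta)\},\qquad Q=\{a:a>\tfrac13(\alpha+2\beta)\}.$$
For every finite $I$, almost every family in $E^I$ is shattered. (For $L=\emptyset$ or $L=I$, add a coordinate and use Fubini's theorem.)

Let $\Lambda$ be the set of $\sigma\in E$ such that $\lambda(E\cap[\sigma{\restriction}k])/\lambda[\sigma{\restriction}k]\to1$. It is conegligible in $E$, by the martingale convergence theorem. Given $\langle\sigma_i\rangle_{i\in I}$ in $\Lambda$, put $E_i=E\cap[s_i]$ and $w_i=(\lambda E_i)^{-1}\int_{E_i}\Phi$. For all large $k$ and all $i$,
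$$\|w_i-Rx_{s_i}\|\le\eta_k+2\Big(1-\frac{\lambda E_i}{\lambda[s_i]}\Big)\le\frac\epsilon2 .$$
Fix such a $k$. If $H$ is conegligible in $E_i$, then $w_i$ lies in the norm-closed convex hull of $\Phi[H]$. Indeed, for every $h\in\ell^\infty(F)^*$, Pettis integrability makes $h(w_i)$ the mean of $h\Phi$ over $H$, so $h$ cannot separate $w_i$ from $\Phi[H]$.

Take $I=\{0,\dots,n-1\}$. For $q\le n$, call a member of $E^q$ *good* if almost all its extensions to $E^n$ are shattered; for $q=n$ this means that it is itself shattered. The empty sequence is good. By Fubini's theorem, if $q<n$, almost every extension of a good member of $E^q$ by one point of $E$ is good.

We can therefore choose finite sets $G_q\subseteq\Lambda\cap E_q$ inductively, for $q<n$, so that every member of $G_0\times\dots\times G_q$ is good and $w_q$ is at distance less than $\epsilon/2$ from the convex hull of $\Phi[G_q]$. For at stage $q$ the first requirement excludes only finitely many negligible sets, and the preceding paragraph applies to what remains of $\Lambda\cap E_q$.

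Take the convex coefficients to be rational, with a common denominator $m\ge2$. Listing the points of $G_i$ with the corresponding multiplicities gives $\langle\tau_{ib}\rangle_{b<m}$ satisfying ($\alpha$) and ($\beta$).

**Remark** Case (b) cannot be dismissed by a general stability theorem, since it is consistent that a countable relatively pointwise compact set of Lebesgue measurable functions is unstable ([SF93]).

**4D Theorem** Let $C\subseteq X$ be a non-empty closed bounded convex set. Suppose that $RT$ has a Pettis derivative in $\ell^\infty(F)$ whenever $T:L^1\to X$ is a $C$-operator, $F$ is a countable set and $R:X\to\ell^\infty(F)$ is an operator. Then $C$ is strongly regular.

**proof (a)** Suppose that it is not. We may assume that $C\subseteq B_1(X)$. By 2F, $C$ has a $\delta$-wide subset, and we adopt the notation of 4B.

Since every $p_k(j)\le\frac12$, the measure $\lambda$ is atomless. It is therefore isomorphic, modulo negligible sets, to Lebesgue measure on $[0,1]$. So $RT$ has a Pettis derivative on $\Omega$. By (1), each of the countably many coordinates of this derivative agrees almost everywhere with the corresponding coordinate of $\Phi$. Thus $\Phi$ is Pettis integrable. Take $P$, $Q$ and $\Lambda$ from 4C.

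**(b)** We choose integers $m_r\ge2$, a strictly increasing sequence $\langle k_r\rangle$ in $\mathbb N$, and points $\sigma_t\in\Lambda$ for $t\in\Theta_r=\prod_{q<r}m_q$, such that for every $r$:

(i) $\sigma_{t^\frown b}{\restriction}k_r=\sigma_t{\restriction}k_r$ for $t\in\Theta_r$ and $b<m_r$;

(ii) $\big\|Rx_{\sigma_t\restriction k_r}-\frac1{m_r}\sum_{b<m_r}\Phi(\sigma_{t^\frown b})\big\|\le2^{-r}$ for $t\in\Theta_r$;

(iii) for every $c:\Theta_r\to m_r$, every member of $\prod_{t\in\Theta_r}[\sigma_{t^\frown c(t)}{\restriction}k_{r+1}]$ is shattered.

Start with any $\sigma_\emptyset\in\Lambda$. Given $\langle\sigma_t\rangle_{t\in\Theta_r}$, take $k_r$ large enough for 4C to apply with $\epsilon=2^{-r}$. If $r\ge1$, require also that $k_r>k_{r-1}$ and that (iii) holds for $r-1$. This is possible because the finitely many families $\langle\sigma_{t^\frown c(t)}\rangle_{t\in\Theta_{r-1}}$ are shattered, and being shattered is an open condition. Now 4C supplies $m_r$ and the points $\sigma_{t^\frown b}$.

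**(c)** For $t\in\Theta_r$ put $y_t=x_{\sigma_t\restriction k_r}\in C$. By (ii) and (5),
$$\Big\|y_t-\frac1{m_r}\sum_{b<m_r}y_{t^\frown b}\Big\|\le2^{1-r}+2\eta_{k_{r+1}},$$
and these errors are summable. So $\langle y_t\rangle$ is a bush in $C$, over the space $\Theta=\prod_rm_r$ with the product of the uniform probabilities. This measure is again atomless.

By (i), each $\theta\in\Theta$ determines a point $\pi(\theta)\in\Omega$ with $\pi(\theta){\restriction}k_r=\sigma_{\theta\restriction r}{\restriction}k_r$ for all $r$. For $f\in F$,
$$\lim_rf(y_{\theta\restriction r})=\Phi(\pi(\theta))(f).$$
Applying the argument of (a) to the operator of this second bush, with the same $R$, we see that $\Phi\pi:\Theta\to\ell^\infty(F)$ is Pettis integrable.

**(d)** Let $K\subseteq\Theta$ be finite. For large $r$ the restrictions $\theta{\restriction}r$, for $\theta\in K$, are distinct, so there is a $c:\Theta_r\to m_r$ with $c(\theta{\restriction}r)=\theta(r)$ for all $\theta\in K$. By (iii), $\langle\pi(\theta)\rangle_{\theta\in K}$ is shattered.

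Fix a non-measurable set $B\subseteq\Theta$. For each finite $K\subseteq\Theta$ choose $f_K\in F$ such that $\Phi(\pi(\theta))(f_K)$ lies in $P$ for $\theta\in K\cap B$, and in $Q$ for $\theta\in K\setminus B$. Direct the sets $K$ by inclusion, and let $h\in\ell^\infty(F)^*$ be a w$^*$-cluster point of the net of evaluations at $f_K$.

Then $h\Phi\pi$ takes values in $\overline P$ on $B$ and in $\overline Q$ off $B$. These closed sets are disjoint, so $h\Phi\pi$ is not measurable. This contradicts (c).

**Remark** Part (d) is the familiar device for obtaining non-measurable functions from independent families; see [FT79] and [Ta84].

## 5. Consequences and examples

We collect the results into the characterizations announced in 1C, and then illustrate their scope.

**5A Theorem** For a non-empty closed bounded convex subset $C$ of a Banach space $X$, the following are equivalent:

(i) $C$ is strongly regular;

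(ii) every $C$-operator on $L^1$ has a Birkhoff derivative in $X^{**}$;

(iii) every $C$-operator on $L^1$ has a Pettis derivative in some Banach space including $X$.

The same is true with 'McShane' or 'Talagrand' for 'Pettis' in (iii).

**proof** By 2F and 3B, (i) implies (ii). By 3A, (ii) implies all three forms of (iii), and each of them implies the Pettis form.

Assume the Pettis form, and let $\phi$ be a Pettis derivative of a $C$-operator $T$ in $Z\supseteq X$. Any operator $R:X\to\ell^\infty(F)$ extends, by the Hahn–Banach theorem applied to each coordinate, to an operator $\tilde R:Z\to\ell^\infty(F)$. Then $\tilde R\phi$ is a Pettis derivative of $RT$. So 4D gives (i).

**5B Theorem** Conditions (i)–(vii) of 1Ca are equivalent.

**proof** The first five are equivalent by 5A with $C=B_1(X)$. Also (i)$\Rightarrow$(vii) is 3C, (vii)$\Rightarrow$(vi) follows from 3A, and (vi)$\Rightarrow$(ii) is immediate.

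**5C Corollary** (a) Every space with the WRNP is strongly regular.

(b) If $X$ is complemented in $X^{**}$, then $X$ has the WRNP iff it is strongly regular. In this case every operator $L^1\to X$ has a Birkhoff derivative in $X$.

(c) If $X$ is a subspace of a space with the WRNP, then $X$ has the Kreĭn–Milman property iff it has the Radon–Nikodým property.

**proof** Part (a) is contained in 5B. For (b), compose the derivative in 1Ca(v) with a projection onto $X$. For (c), apply Schachermayer's theorem that these two properties are equivalent for strongly regular spaces ([Sc87]).

**5D Corollary** Suppose that $X$ is a subspace of a space with the WRNP, and that $B_1(X^*)$ is w$^*$-separable. Then every Pettis integrable $\phi:[0,1]\to X$ is McShane integrable. If moreover $\int\|\phi\|<\infty$, it is Talagrand integrable.

**proof** Let $F$ be a countable w$^*$-dense subset of $B_1(X^*)$. Then $\|x\|=\sup_{f\in F}|f(x)|$ for all $x$, so $\|\phi\|$ is measurable.

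Suppose first that $\phi$ is bounded. It is then a Pettis derivative of an operator $T:L^1\to X$, which has small oscillation by 5B and 2F. Given a partition $\mathcal P$, there is a negligible set $N$ such that, for $H\in\mathcal P$ and $f\in F$, the values of $f\phi$ on $H\setminus N$ lie between its essential bounds on $H$. Use the sets $H\setminus N$, and $N$ if it is non-empty, in $(\dagger)$. The left side is then at most $\sup_{f\in F}\omega(T^*f,\mathcal P)$. So $\phi$ is a Birkhoff derivative of $T$, and 3A applies.

In general, put $E_n=\{t:\|\phi(t)\|\le n\}$. Each $\phi\times\chi E_n$ is McShane and Talagrand integrable. By [FM94], 2Jb, a Pettis integrable function which is McShane integrable on each member of a countable measurable cover is McShane integrable.

If $\int\|\phi\|<\infty$, then almost surely the sample means of $\phi-\phi\times\chi E_n$ have norms with upper limit at most $\int_{[0,1]\setminus E_n}\|\phi\|$. This tends to $0$ as $n\to\infty$, so $\phi$ is Talagrand integrable.

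**5E Examples (a)** The natural predual of the James tree space is separable and fails the Radon–Nikodým property ([LS75]). It has the point of continuity property ([BR80]), so is strongly regular ([GGMS87]). In a separable space a Pettis derivative of an operator on $L^1$ is a Bochner derivative, so this space fails the WRNP. Thus the WRNP is not inherited by subspaces, and the larger spaces in 1Ca are needed.

**(b)** In a space with the Daugavet property, every convex combination of slices of the unit ball has diameter $2$ ([ALN13]). By 5B, such a space admits an operator from $L^1$ with no Pettis derivative in any larger space.

This applies to the space of Kadets and Werner ([KW04]), which also has the Schur property. Every vector measure in that space has relatively norm-compact range, so the obstruction is not the one given by Stegall's theorem.

**Problem** If $X$ has the WRNP, must every operator $L^1\to X$ have a McShane or Talagrand derivative in $X$ itself? By 5B there is always one in $X^{**}$. By 5Cb and 5D the answer is positive when $X$ is complemented in $X^{**}$ or $B_1(X^*)$ is w$^*$-separable. We have not settled the general case.
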